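# Cauchy problem for a particle-fluid coupling with nonlinear drag

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Aguillon's coupling between the isothermal Euler equations and a pointwise particle. The drag is the density times a nonlinear function of the slip velocity, for instance the quadratic law. We prove that the fully coupled problem has a global entropy solution for bounded data of arbitrary size and finite relative energy, with no restriction on the Mach number. The solution is a limit of flows through thickened particles. It has strong traces on the particle, and these belong to the germ defined by steady flows.

**Contents.** 1. Introduction. 2. Definition of the solutions. 3. Cauchy problem for a freely moving particle. 4. Drag laws which do not satisfy (H2). Appendix A. Proof of Proposition 3.4.

## 1 Introduction

This paper deals with a model of fluid-structure interaction due to Aguillon [Ag]. An inviscid isothermal gas, of density $\rho$ and velocity $u$, flows through a pointwise particle of mass $m>0$ located at $h(t)$:

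$$
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2+c^2\rho)=-D\,\delta_{h(t)},\\
m h''=D,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (h,h')(0)=(0,v_0).
\end{cases}\tag{1.1}
$$

We take a drag force proportional to the density, $D=\rho\,d(u-h')$. The main example is the quadratic law $d(u)=\lambda|u|u$.

The gas is discontinuous at the particle, so $D\delta_h$ is a nonconservative product. It is defined in [Ag] by thickening the particle: the states on its two sides must be the end values of a steady flow. The set of such pairs is called the germ. The Riemann problem is then solved for a particle of prescribed constant speed. Our purpose is to solve the Cauchy problem for the coupled system.

When the fluid obeys the Burgers equation, the model goes back to [LST] and is well posed [ALST]. That theory uses scalar tools, in particular $L^1$ contraction. For the Euler equations, a different coupling with a solid body was solved in [BCG], locally in time and for small subsonic data. At sonic speed the interface is resonant, and the Riemann problem is already delicate [IT, GLF]. Large-data solutions on networks were built by compensated compactness in [Ho], with entropy flux inequalities as coupling conditions. We know of no existence result for the Cauchy problem (1.1) with a nonlinear drag.

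The difficulty is that compensated compactness gives no information in a thin layer around the particle. If $d$ is linear, the force is a multiple of the mass flux and passes to weak limits. If $d$ is nonlinear, oscillations in the layer could change the mean force. One may think of a shock which keeps entering and leaving the particle. The core of the paper shows that no such mechanism alters the interface condition.

The paper is organized as follows. Section 2 recalls the germ and the notion of solution. Section 3 states and proves the main result, Theorem 3.1. We first obtain global bounds for thickened particles and pass to the limit. We then identify the traces, separately for subsonic and supersonic incoming flows (Propositions 3.5 and 3.10). Section 4 describes what remains true for an arbitrary monotone law. The appendix proves the existence of strong traces in the presence of vacuum.

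Several ideas are borrowed. Testing traces against steady solutions is in the spirit of [DL, AKR]. Using the relative energy along a curve driven by the solution comes from the method of shifts [LV, KV]. The blow-up approach to traces is due to Vasseur [Va], and was recently extended by Talamini [Ta] to genuinely nonlinear $2\times2$ systems. His theorem covers the present system away from vacuum, which our estimates do not exclude.

## 2 Definition of the solutions

After rescaling time, $c=1$. Throughout the paper we assume:

**(H1)** $d$ is locally Lipschitz and nondecreasing, has at most polynomial growth, and $u\,d(u)>0$ for $u\ne0$.

The energy, its flux and the momentum flux are

$$E=\tfrac12\rho u^2+\rho\log\rho-\rho,\qquad G=\rho u\left(\tfrac12u^2+\log\rho\right),\qquad \Pi=\rho(u^2+1).$$

They extend continuously, by zero at vacuum, to the compact sets

$$K_M=\{(\rho,\rho u):\ \rho>0,\ \log\rho+|u|\le M\}\cup\{(0,0)\}.$$

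For a state $Z$ of density $\rho_Z>0$ and velocity $\mu$, we put $\beta=\log\rho_Z-\mu^2/2$. The energy relative to $Z$ is

$$E_Z=E-\beta\rho-\mu\rho u+\rho_Z=\tfrac12\rho(u-\mu)^2+\rho\log\frac{\rho}{\rho_Z}-\rho+\rho_Z\ \ge 0 .$$

### 2.1 Steady flows through the particle

In the frame of the particle we use the variable $y=x-h(t)$. There, $u$ denotes the velocity relative to the particle, $\alpha=\rho u$, and $U=(\rho,\alpha)$.

Thicken the particle to $[0,1]$. A continuous steady flow with $\alpha>0$ will be called a *profile*. It has constant $\alpha$ and satisfies $\Pi'=-\rho\,d(u)$, that is,

$$(1-u^2)\,u'=u\,d(u).\tag{2.1}$$

On a subsonic profile ($0<u\le1$) the velocity is strictly increasing. Each value $u(1)\in(0,1]$ determines a unique subsonic profile on $[0,1]$, because $\int_0 \frac{ds}{s\,d(s)}=\infty$. On a supersonic profile the velocity decreases, and it would reach $1$ at

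$$y^*=\int_1^{u(0)}\frac{s^2-1}{s\,d(s)}\,ds.\tag{2.2}$$

A steady entropy shock joins a state of velocity $u>1$ to its *conjugate*, which has velocity $1/u$ and the same $\alpha$ and $\Pi$.

**Definition 2.1.** A pair $(U_-,U_+)$ belongs to the germ if $\alpha_-=\alpha_+=:\alpha$ and one of the following holds.

- $\alpha=0$ and $\rho_-=\rho_+$.
- $\alpha>0$, and $U_-$ and $U_+$ are the values at $0$ and $1$ of a subsonic or of a supersonic profile.
- $\alpha>0$, and for some $\theta\in[0,1]$ the supersonic profile starting at $U_-$ and the subsonic profile ending at $U_+$ are conjugate at $\theta$.
- $\alpha<0$, and one of the two previous conditions holds after the reflection $y\to1-y$, $u\to-u$, $d\to-d(-\,\cdot)$.

This is the germ of [Ag, Definition 2.6 and Theorem 2.7]. We have only added the pair of two vacuum states.

### 2.2 Definition of the solution

**Definition 2.2.** Let $h\in W^{2,\infty}_{loc}([0,\infty))$, and let $(\rho,\rho u)$ take its values in some $K_M$ on each bounded time interval. They form an entropy solution of (1.1) if the following conditions hold.

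1. In the sense of distributions, with the initial data of (1.1),
$$\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x\Pi=-mh''\delta_h,\qquad \partial_tE+\partial_xG\le-mh'h''\delta_h .$$
2. In the frame of the particle there are traces $U_\pm(t)$: for each compact $I\subset(0,\infty)$,
$$\lim_{r\to0}\frac1r\int_I\int_0^r|U(t,\pm y)-U_\pm(t)|\,dy\,dt=0.$$
3. For almost every $t$, the pair $(U_-,U_+)$ belongs to the germ and $mh''=\Pi(U_-)-\Pi(U_+)$.

**Remark 2.3.** Up to the vacuum, this is [Ag, Definition 2.14]. That definition uses the convex entropies whose derivative with respect to the momentum depends only on $u$. These are the nonnegative multiples of $E$ plus affine functions, so its entropy inequalities follow from item 1. Moreover $\Pi(U_-)-\Pi(U_+)=(\rho_--\rho_+)(1-u_-u_+)$.

## 3 Cauchy problem for a freely moving particle

Fix smooth functions $\bar\rho>0$ and $\bar u$, constant on $(-\infty,-1]$ and on $[1,\infty)$. The two end states may be different. We prove the following result.

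**Theorem 3.1.** *Assume (H1) and*

**(H2)** *$d(u)=\lambda u+(1+u^2)g(u)$, with $\lambda\ge0$ and $g$ nondecreasing.*

*Let $v_0\in\mathbb R$ and $\rho_0\ge0$, with $\rho_0-\bar\rho$ and $u_0-\bar u$ in $L^2\cap L^\infty(\mathbb R)$. Then (1.1) has an entropy solution defined for all $t\ge0$.*

*More precisely, as $\varepsilon\to0$ the solutions of the thickened problem (3.1) below are relatively compact, in $L^1_{loc}$ for the gas and in $C^1_{loc}$ for the particle. Each of their limits is an entropy solution of (1.1).*

**Example 3.2.** The hypotheses hold for $d(u)=\lambda|u|^{p-1}u$ with $\lambda>0$ and $p=1$ or $p\ge2$, and for finite sums of such laws. This includes the quadratic law and the Darcy–Forchheimer law $\lambda_1u+\lambda_2|u|u$. All Riemann data are allowed.

Hypothesis (H2) enters only through Lemma 3.9.

### 3.1 The thickened particle

Let $\chi=\varepsilon^{-1}\mathbf 1_{[0,\varepsilon]}(x-h(t))$. Let $d^\varepsilon$ be equal to $d$ on $[-1/\varepsilon,1/\varepsilon]$ and constant on each side of this interval. We consider

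$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x\Pi=-\chi\rho\,d^\varepsilon(u-h'),\qquad
mh''=\int\chi\rho\,d^\varepsilon(u-h')\,dx.\tag{3.1}
$$

We choose data $(\rho_0^\varepsilon,u_0^\varepsilon)$ of bounded variation, with $\inf\rho^\varepsilon_0>0$, equal to $(\bar\rho,\bar u)$ outside a compact set. We take them uniformly bounded and such that their difference with $(\rho_0,u_0)$ tends to zero in $L^2$.

**Proposition 3.3.** *Problem (3.1) has a global solution such that $\log\rho$ and $u$ have bounded variation in $x$, locally uniformly in time. It satisfies the inequality associated with every convex entropy. For each $T$ there is $M$ such that, for all small $\varepsilon$ and all $t\le T$,*

$$\log\rho+|u-h'|\le M,\qquad |h'|+|h''|\le M .$$

*Proof. Step 1: existence.* In a Riemann problem for the Euler equations, the signed wave strengths $s_1,s_2$ satisfy

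$$\log(\rho_r/\rho_l)=s_1-s_2,\qquad u_l-u_r=\phi(s_1)+\phi(s_2),$$

where $\phi(s)=s$ for $s\le0$ and $\phi(s)=2\sinh(s/2)$ for $s\ge0$. Let $\mathcal N$ be the supremum, over finite partitions of the line, of the sum of the quantities $|s_1|+|s_2|$ between consecutive values.

We use Nishida's theorem [Ni] (see also [PRV]). If $\mathcal N$ is initially finite, Glimm's scheme gives a global entropy solution along which $\mathcal N$ does not increase. The regions $\{\log\rho+|u-v|\le M\}$, with $v$ constant, are invariant.

Since $\phi'\ge1$, the quantity $|s_1|+|s_2|$ is $1$-Lipschitz in $u_r-u_l$. It also bounds $|\log(\rho_r/\rho_l)|$ and $u_r-u_l$ from above. The end states being fixed, we get $TV(\log\rho)\le\mathcal N$ and $TV(u)\le2\mathcal N+C$.

With a time step $\tau$, we alternate Nishida's evolution, during which $h'$ is frozen, and the update

$$u\leftarrow u-\tau\chi\,d^\varepsilon(u-h'),\qquad h'\leftarrow h'+\frac\tau m\int\chi\rho\,d^\varepsilon(u-h')\,dx .$$

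The update increases $\mathcal N$ by at most $\tau\,TV(\chi d^\varepsilon(u-h'))\le C_\varepsilon\tau(1+\mathcal N)$. Hence $\log\rho$, $u$, their variations and $h'$ are bounded locally in time, uniformly in $\tau$. Helly's theorem gives an entropy solution of (3.1) as $\tau\to0$.

For small $\tau$, the update of $u$ does not increase $|u-h'|$. Therefore

$$\sup_x(\log\rho+|u-h'|)(t)\le C+\int_0^t|h''|.\tag{3.2}$$

*Step 2: bounds independent of $\varepsilon$.* Let $\bar U$ be the state of density $\bar\rho(x)$ and velocity $\bar u(x)$. With $d^\varepsilon=d^\varepsilon(u-h')$, set

$$\mathcal E=\int E_{\bar U}\,dx+\frac m2\big(h'-\bar u(h)\big)^2,\qquad J=\int_0^t\!\!\int\chi\rho\,(u-h')\,d^\varepsilon,\qquad I=\int_0^t\!\!\int\chi\rho\,|d^\varepsilon| .$$

We differentiate $\int E_{\bar U}$ using the energy inequality and the two balance laws. The fluxes at infinity are constant. The terms containing $\bar U'$ are supported in $[-1,1]$ and bounded by $C(1+E_{\bar U})$. The drag contributes

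$$-\int\chi\rho\,d^\varepsilon\,(u-\bar u(x))\,dx=-J'-mh''\big(h'-\bar u(h)\big)+O(\varepsilon)I'.$$

Thus $\mathcal E'+J'\le C(1+\mathcal E)+C\varepsilon I'$. As long as $\varepsilon I\le1$ and $t\le T$, we obtain $\mathcal E+J\le C_T$. In particular $h'$ is bounded, and so are the integrals of $\rho(1+u^2)$ over intervals of length $2$.

Now test the momentum equation, written in the frame of the particle, with the piecewise affine function of $y$ which vanishes outside $[0,2]$ and equals $1$ on $[\varepsilon,1]$. Since $\Pi\ge\rho$ and $m\int_0^t|h''|\le I$, this gives $\int_0^t\!\int\chi\rho\le C_T(1+I)$. Separating the regions $|u-h'|>\delta$ and $|u-h'|\le\delta$, we find

$$I\le \frac J\delta+\max|d(\pm\delta)|\;C_T(1+I).$$

For small $\delta$ this gives $I\le C_T'$. By continuity, the condition $\varepsilon I\le1$ holds on $[0,T]$ when $\varepsilon<1/C_T'$. The first bound now follows from (3.2). The bound on $h''$ follows because $\rho\, d(u)$ is bounded on $K_M$. ∎

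### 3.2 Passing to the limit

From now on we work in the frame of the particle, on a bounded time interval, and $K=K_M$. Let $w=u+\log\rho$ and $z=u-\log\rho$. For $a>0$, set

$$e_a=\exp\Big(\frac{(1+a)w-(1+1/a)z}4\Big),\qquad \eta_a=(a+1)e_a,\qquad \psi_a=u\eta_a+(a-1)e_a.\tag{3.3}$$

With $\xi=\frac{a-1}{a+1}\in(-1,1)$, the function $\eta_a$ is a multiple of $\rho^{1/(1-\xi^2)}e^{\xi u/(1-\xi^2)}$, and $\psi_a=(u+\xi)\eta_a$. These are the convex entropy pairs of Huang and Wang. On $K$ they are bounded by a multiple of a positive power of $\rho$.

We use the compactness theorem of [HW] (see also [CHW, Section 2.2]). *Let $U_n$ take its values in $K$, and let $\partial_t\eta_a(U_n)+\partial_y\psi_a(U_n)$ be relatively compact in $H^{-1}_{loc}$ for each $a>0$. Then $U_n$ is relatively compact in $L^1_{loc}$.*

The change of frame multiplies $\eta_a$ by a Lipschitz function of time. So, for the solutions $U^\varepsilon$ of (3.1), $\partial_t\eta_a+\partial_y\psi_a$ is a nonpositive measure plus a function bounded in $L^1_{loc}$. It is also bounded in $W^{-1,\infty}$. It is therefore locally bounded as a measure, and compact in $H^{-1}_{loc}$ by Murat's lemma.

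Along a subsequence, $U^\varepsilon\to U$ in $L^1_{loc}$ and $h^\varepsilon\to h$ in $C^1_{loc}$, and the entropy productions of $U$ are locally finite measures. The force in (3.1) converges weakly to $mh''\delta_h$. Since $(u-h')\,d^\varepsilon(u-h')\ge0$ in the original variables, item 1 of Definition 2.2 holds. Item 2 follows from the next statement and its mirror image.

**Proposition 3.4.** *Let $U$ take its values in $K$ on $(0,T)\times(0,1)$. Assume that each $\partial_t\eta_a(U)+\partial_y\psi_a(U)$, $a>0$, is a finite measure there. Then $U$ has a trace on $y=0$ in the sense of Definition 2.2.*

The proof is given in Appendix A. Items 1 and 2 imply $\alpha_-=\alpha_+$ and $mh''=\Pi(U_-)-\Pi(U_+)$. It remains to prove that the traces belong to the germ.

### 3.3 Relative energy around the particle

By item 2 and Lebesgue's theorem, there is a sequence $r_n\to0$ with the following property. For almost every $t_0$, the functions $U(t_0+r_nt,r_ny)$ converge in $L^1((-1,1)^2)$ to the step function $U_-(t_0)\mathbf 1_{y<0}+U_+(t_0)\mathbf 1_{y>0}$.

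Fix such a $t_0$, and choose $\varepsilon_n=o(r_n)$ so small that the rescaled $U^{\varepsilon_n}$ have the same limit. By Fubini's theorem, after an extraction, the convergence also holds in $L^1$ on the boundary of a rectangle whose ratio of width to duration is as large as we wish.

Take $\varepsilon_n$ as the unit of length and time. Given any $\Lambda$, we obtain $BV$ entropy solutions without vacuum, with values in $K$, of

$$\partial_t\rho+\partial_y\alpha=0,\qquad\partial_t\alpha+\partial_y\Pi=-\mathbf 1_{[0,1]}\rho\,d^{\varepsilon_n}(u)-\gamma_n(t)\rho$$

on rectangles $[0,T_n]\times[-R_n,R_n]$. We denote these solutions simply by $U$. They satisfy:

- $T_n\to\infty$, and $R_n/T_n$ is a constant larger than $2\Lambda$;
- $\sup|\gamma_n|=o(1/T_n)$, and $\rho(1+|u|)\,|d^{\varepsilon_n}-d|\to0$ uniformly on $K$;
- on the boundary of the rectangle, the $L^1$ distance from $U$ to the step function is $o(T_n)$.

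Below, $C$ does not depend on $n$, and the terms $o(1)$ are uniform in time.

A *path* is an absolutely continuous family of non-vacuum states $Z(y)$, constant for $y\le0$ and for $y\ge1$. Profiles are extended in this way. Fix $\bar\alpha>0$, the mass flux of all the profiles we use. With $\mu(y)$ and $\beta(y)$ as in Section 2, put

$$G_Z=G-\beta\alpha-\mu\Pi+\bar\alpha,\qquad P_Z(y,u)=(u-\mu)\,d(u)+\beta'u+\mu'(u^2+1).$$

We do not always write the dependence on $y$. Direct computations give

$$G_Z=uE_Z+(u-\mu)(\rho-\rho_Z)+\bar\alpha-\rho_Z\mu\tag{3.4}$$

and, for Lipschitz curves $X<X'$ and almost every $t$,

$$\frac d{dt}\int_X^{X'}\!E_Z\,dy\le[G_Z-\dot XE_Z](U(t,X+))-[G_Z-\dot X'E_Z](U(t,X'-))-\int_{(X,X')\cap(0,1)}\!\!\rho P_Z\,dy+o(1).\tag{3.5}$$

The integral on the left is a Lipschitz function of time.

Write $U_l$ and $U_r$ for the limits $U(t,X\mp)$. For almost every $t$, either they coincide or they form an entropy shock of speed $\dot X$ (see [Da, LV]). Hence

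$$[G_Z-\dot XE_Z](U_r)=[G_Z-\dot XE_Z](U_l)-\mathcal D_X,\tag{3.6}$$

where the dissipation $\mathcal D_X\ge0$ does not depend on $Z$.

Suppose now that $Z$ is a profile. Then $\beta'=-(\mu+1/\mu)\mu'$, and (2.1) gives

$$P_Z=(u-\mu)\big(d(u)-d(\mu)\big)+\mu'(u-\mu)^2.\tag{3.7}$$

In particular, $P_Z\ge0$ for subsonic profiles. Moreover, for any state $U$ of mass flux $\bar\alpha$,

$$G_Z(U)=\bar\alpha\int_\mu^u(s-\mu)(1-s^{-2})\,ds.\tag{3.8}$$

This quantity is nonpositive if $u,\mu\le1$, and nonnegative if $u,\mu\ge1$. In both cases it vanishes only when $U=Z$.

### 3.4 Identification of the traces in the subsonic case

By reflection, we may assume $\alpha_\pm\ge0$.

**Proposition 3.5.** *If $\alpha_\pm=0$, or if $0<u_-\le1$, then $(U_-,U_+)$ belongs to the germ.*

*Proof.* Let $V$ be a subsonic profile. Integrate (3.5) with $X=-R_n$ and $X'=R_n$, divide by $T_n$ and let $n\to\infty$. We obtain

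$$G_V(U_+,1)\le G_V(U_-,0).\tag{3.9}$$

If $\alpha_\pm=0$, this reads $u_V(0)\rho_-\le u_V(1)\rho_+$. By (2.1), $u_V(0)/u_V(1)\to1$ as $u_V(1)\to0$. Thus $\rho_-\le\rho_+$, and reflection gives the reverse inequality.

Otherwise, take $\bar\alpha=\alpha_\pm$ and $u_V(1)=\min(u_+,1)$. By (3.8), the left side of (3.9) is nonnegative and the right side is nonpositive. Both vanish, so $U_-=V(0)$ and $U_+=V(1)$. ∎

### 3.5 Identification of the traces in the supersonic case

We now assume $u_->1$ and take $\bar\alpha=\alpha_\pm$. Let $W$ be the supersonic profile starting at $U_-$, and let $S(y)$ be the conjugate of $W(y)$. With $y^*$ as in (2.2), they are defined for all $y$ if $y^*>1$, and for $y\le y^*$ otherwise.

Inequality (3.9) is no longer sufficient, because it ignores the energy dissipated when the gas becomes subsonic. We recover this dissipation by following the point where the flow departs from $W$.

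A shock of speed $\sigma$ with left state $(\rho,u)$ and $u-\sigma>1$ dissipates $\rho f(u-\sigma)$, where

$$f(s)=\frac{s^3}2-\frac1{2s}-2s\log s .$$

We have $f(1)=f'(1)=0$ and $f''(s)=3s-2/s-1/s^3>0$ for $s>1$. Define the functions of $y$

$$\Delta=\rho_Wf(u_W),\qquad \kappa=\rho_Wf'(u_W),\qquad \sigma_*=\Delta/\kappa .$$

Strict convexity gives $0<\sigma_*<u_W-1$ where $u_W>1$. For every path $Z$, we have $G_Z(W)=G_Z(S)+\Delta$.

We restrict ourselves to $y\le Y$, where $Y<y^*$ if $y^*\le1$, and $Y\le\infty$ otherwise. There, $W$ is Lipschitz and uniformly supersonic. On $K$, the function $E_W(U)$ is comparable to $|U-W|^2$, and $|G_W|\le(\Lambda-1)E_W$ for some $\Lambda>u_-$.

By (3.4), $G_W\ge(u_W-1-o(1))E_W$ as $U\to W$. We can thus fix $\delta>0$ such that

$$|U-W|\le2\delta\quad\Longrightarrow\quad u-1>\sigma_*\ \text{ and }\ G_W-\sigma_*E_W\ge E_W/C .\tag{3.10}$$

Choose a continuous function $b(U,y)$ with values in $[-\Lambda,\sigma_*(y)]$. We require $b=\sigma_*$ if $|U-W|\le\delta$, and $b=-\Lambda$ if $|U-W|\ge2\delta$.

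A *front with cap $Y$* is a Lipschitz curve $X\le Y$ such that, for almost every $t$:

- if $X<Y$, then $\dot X$ lies between $b(U_l,X)$ and $b(U_r,X)$;
- if $X=Y$, then $b(U_l,X)\ge0$.

Fronts exist from any starting point. Indeed, replace the field $b(U(t,y),y)$ by $-\Lambda$ for $y>Y$. The segment between its one-sided limits is measurable in $t$ and upper semicontinuous in $y$, so Filippov's existence theorem applies [Fi].

We may also require that $X\ge X'$, where $X'$ is a given front with a smaller cap, possibly with jumps to the left. To do so, replace the field by $\Lambda$ for $y<X'(t)$. On the contact set we have $\dot X=\dot X'$ almost everywhere. If $X'$ is below its cap, this speed is admissible. If $X'$ is at its cap, then $b(U_r)\le0\le b(U_l)$, and it is admissible as well.

For a front $X$, we write $\omega_X=|U_l-W(X)|$.

**Lemma 3.6.** *Along a front with cap $Y$, for almost every $t$,*

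$$[G_W-\dot XE_W](U_l)\ge\omega_X^2/C,\tag{3.11}$$

$$\mathcal D_X\ge\Delta(X)-\kappa(X)\dot X-C\omega_X\qquad\text{if }X<Y.\tag{3.12}$$

*Consequently, for every path $Z$,*

$$[G_Z-\dot XE_Z](U_r)\le G_Z(S)+\dot X\big(\kappa-E_Z(W)\big)+\Delta(Y)\mathbf 1_{X=Y}+C\omega_X.\tag{3.13}$$

*Proof.* We first claim that $\dot X\le b(U_l)$. Otherwise there is a shock with $b(U_l)<\dot X\le b(U_r)$. Then $|U_r-W|\le2\delta$, so $\dot X\le\sigma_*<u_r-1$. No entropy shock satisfies this inequality, and the claim follows.

If $\omega_X\le2\delta$, (3.11) follows from (3.10) and $\dot X\le\sigma_*$. If $\omega_X>2\delta$, it follows from $\dot X\le-\Lambda$.

Since $\dot X$ is bounded, (3.12) is trivial when $\omega_X\ge\delta$. Assume $\omega_X<\delta$. If $U_l=U_r$, then $\dot X=\sigma_*$ and $\Delta-\kappa\dot X=0$. If there is a shock, then $u_l-\dot X>1$, and the convexity of $f$ gives

$$\mathcal D_X=\rho_lf(u_l-\dot X)\ge\rho_Wf(u_W-\dot X)-C\omega_X\ge\Delta-\kappa\dot X-C\omega_X .$$

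Finally, (3.13) follows from (3.6), (3.12), and the fact that $\dot X=0$ almost everywhere at the cap. ∎

A *good front* is a sequence of right-continuous curves $X$ on $[0,T_n]$, each made of finitely many fronts with the same cap, such that:

- $X(0)=0$, $X\ge-\Lambda T_n$, and $X(T_n)\le o(T_n)$;
- the jumps of $X$ are to the left, and their total size is $o(T_n)$;
- $\int_0^{T_n}\omega_X\,dt=o(T_n)$.

**Lemma 3.7.** *For each admissible finite $Y>0$, there is a good front with cap $Y$.*

*Proof.* Let $X_0$ be a front with cap $0$ starting from $0$. There is no drag on its left. So (3.5) with $Z=W$, between $-R_n$ and $X_0$, and (3.11) give

$$\int_0^{T_n}\omega_{X_0}^2\,dt=o(T_n).$$

Divide $[0,T_n]$ into intervals of a fixed length $L$. On each of them, let $X\ge X_0$ be a front with cap $Y$ which starts from the current position of $X_0$. The function $e=\int_{X_0}^XE_W\,dy$ vanishes at the beginning of each interval.

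By (3.7), $-\rho P_W\le CE_W$ for $y\le Y$. Hence (3.5), (3.6) and (3.11) give

$$e'+\omega_X^2/C+\mathcal D_{X_0}\mathbf 1_{X_0<X}\le Ce+C\omega_{X_0}^2+o(1).$$

This also holds almost everywhere on $\{X=X_0\}$, where $e'=0$ and $\omega_X=\omega_{X_0}$. We apply Gronwall's lemma on each interval and sum. For fixed $L$, we obtain

$$\int_0^{T_n}\big(\omega_X^2+\mathcal D_{X_0}\mathbf 1_{X_0<X}\big)\,dt=o(T_n).\tag{3.14}$$

The jump of $X$ at the end of an interval is at most $Y+\ell$, where $\ell=\min(X,0)-X_0$. The function $\ell$ starts from zero on each interval. Where $\ell>0$, the front $X_0$ is below its cap, and (3.12) gives

$$\dot X_0\ge\sigma_*(0)-C(\mathcal D_{X_0}+\omega_{X_0}).$$

The speed of $\min(X,0)$ is at most $\sigma_*(0)$. Thus $\ell'\le C(\mathcal D_{X_0}\mathbf 1_{X_0<X}+\omega_{X_0})$. By (3.14), the total size of the jumps is at most $YT_n/L+o(T_n)$. It remains to let $L$ tend to infinity slowly enough with $n$. ∎

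**Lemma 3.8.** *Suppose that there is a good front with cap $Y\in(0,\infty]$. Then, for every subsonic profile $V$,*

$$G_V(U_+,1)\le\sup_{0\le y\le Y}G_V(S(y),y)+\Delta(Y),$$

*where the last term is omitted if $Y=\infty$.*

*Proof.* Let $A$ be the right-hand side, and set

$$\Phi(t)=\int_X^{R_n}E_V(U)\,dy+\int_X^0\big(\kappa-E_V(W)\big)\,dy .$$

By (3.5), (3.13) and $P_V\ge0$, we have, between jumps,

$$\Phi'\le A-G_V(U(t,R_n))+C\omega_X+o(1).$$

The jumps change $\Phi$ by $o(T_n)$ in total.

We also have $\Phi(T_n)\ge\Phi(0)-o(T_n)$. Indeed, at the times $0$ and $T_n$, the solution is within $o(T_n)$ of the same step function in $L^1$. If $X(T_n)\ge0$, then $X(T_n)=o(T_n)$. If $X(T_n)<0$, the interval $(X(T_n),0)$ contributes $\kappa(0)|X(T_n)|+o(T_n)$. We integrate in time and divide by $T_n$. ∎

When $y^*>1$, the gas can cross the particle at supersonic speed, and we must remove the cap. For this we need the stability of $W$ under large perturbations. It cannot be read from $E_W$, since $P_W$ may be negative. We use the following path instead.

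**Lemma 3.9.** *Assume (H2) and $y^*>1$. There is a path $Z$, equal to $W(1)$ for $y\ge1$, such that $P_Z\ge0$ and, for all $y\le1$,*

$$G_Z(S)\le-\Delta(1),\qquad \kappa-E_Z(W)\ge\Delta(1)/u_- .$$

*Proof.* Let $V$ be the subsonic profile ending at $S(1)$. Along profiles, $\Pi'=-\lambda\bar\alpha-g(u)\Pi$. We have $0\le g(u_V)\le g(u_W)$, and $\Pi_V=\Pi_W$ at $y=1$. Hence $\Pi_V\le\Pi_W$ on $[0,1]$, which means $u_V\ge1/u_W$.

Define $Z$ on $[0,1]$ by

$$\mu=u_V+j,\qquad\beta=\beta_V+l,\qquad j'=g(u_W)\,j,\qquad l'=\lambda j,$$

with $j(1)$ and $l(1)$ chosen so that $Z(1)=W(1)$. Then $0<j\le j(1)\le u_W-u_V$, and therefore

$$1/u_W\le\mu\le u_W.\tag{3.15}$$

We compute

$$P_Z=P_V+j(1+u^2)\big(g(u_W)-g(u)\big).$$

This is nonnegative for $u\le u_W$. For $u>u_W$ it is also nonnegative, because (3.7) gives

$$P_V\ge j\big(d(u)-d(u_V)\big)\ge j(1+u^2)\big(g(u)-g(u_W)\big).$$

Next, $G_Z(S)=G_V(S)-(l\bar\alpha+j\Pi_W)$, and the bracket has zero derivative. Since $G_Z(W(1))=0$ and $G_V(W(1))=\Delta(1)$, the bracket equals $\Delta(1)$. By (3.8), $G_V(S)\le0$, and the first inequality follows.

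Finally, $(\rho_Z\mu)'=\rho_ZP_Z(y,\mu)\ge0$, so $\rho_Z\mu\le\bar\alpha$. Using (3.4), the first inequality and (3.15), we get

$$
\begin{aligned}
u_WE_Z(W)&=G_Z(W)-2\bar\alpha+u_W\rho_Z+\mu\rho_W\\
&\le\Delta-\Delta(1)+\bar\alpha\Big(\frac{u_W}\mu+\frac\mu{u_W}-2\Big)\\
&\le\Delta-\Delta(1)+\bar\alpha\Big(u_W-\frac1{u_W}\Big)^2 .
\end{aligned}
$$

The last expression equals $u_W\kappa-\Delta(1)$, because $sf'(s)-f(s)=s(s-1/s)^2$. We conclude with $u_W\le u_-$. ∎

**Proposition 3.10.** *If $u_->1$, then $(U_-,U_+)$ belongs to the germ.*

*Proof.* Let $V$ be the subsonic profile with $u_V(1)=\min(u_+,1)$.

*Case 1: $y^*\le1$.* Apply Lemmas 3.7 and 3.8, and let $Y\to y^*$. Then $\Delta(Y)\to0$, and (3.8) gives

$$0\le G_V(U_+,1)\le\max_{0\le y\le y^*}G_V(S(y),y)\le0 .$$

Thus $U_+=V(1)$, and $S(\theta)=V(\theta)$ for some $\theta\in[0,y^*]$. The pair belongs to the germ.

In the two remaining cases, $y^*>1$. Let $Z$ be the path of Lemma 3.9, and let $X_1$ be a good front with cap $2$. For a Lipschitz curve $X\ge\max(X_1,1)$, put

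$$\mathcal L=\int_{X_1}^X\Big(E_Z(U)+\big(\kappa-E_Z(W)\big)\mathbf 1_{y<1}\Big)\,dy .$$

The integrand is at least $\Delta(1)/u_-$ for $y<1$, and it equals $E_W(U)$ for $y>1$. We apply (3.5) with $P_Z\ge0$. At $X_1$ we use (3.13) and $G_Z(S)\le0$ when $X_1<1$, and (3.6) with $Z=W$ when $X_1\ge1$. On $\{X_1<X\}$ this gives

$$\mathcal L'\le C\omega_{X_1}-[G_W-\dot XE_W](U(t,X-))+o(1).\tag{3.16}$$

The jumps of $X_1$ increase $\mathcal L$ by $o(T_n)$ in total.

*Case 2: $y^*>1$ and $u_+\ge1$.* Take $X=R_n$. Since the integrand is nonnegative, $\mathcal L(T_n)\ge\mathcal L(0)-o(T_n)$. Integrating (3.16) gives $G_W(U_+,1)\le0$. By (3.8), $U_+=W(1)$.

*Case 3: $y^*>1$ and $u_+<1$.* We build a good front $X$ without cap. It coincides with $X_1$ until $X_1$ reaches $2$. It then begins an *excursion*, during which it is a front without cap satisfying $X\ge X_1$. The excursion ends when $X$ reaches $1$. At that time $X$ jumps to $X_1$, and we repeat the procedure. A completed excursion lasts at least $1/\Lambda$, so there are finitely many.

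At the beginning of each excursion, $\mathcal L=0$. During it, (3.16) and (3.11) give

$$\mathcal L'+\omega_X^2/C\le C\omega_{X_1}+o(1).$$

This also holds almost everywhere on $\{X=X_1\}$. Summing over the excursions, including an unfinished one, we find

$$\sum\mathcal L(\text{end of excursion})+\int_{\text{excursions}}\omega_X^2\,dt=o(T_n).$$

The jump $1-X_1$ at the end of a completed excursion is at most $C\mathcal L$. So the jumps of $X$ have total size $o(T_n)$, and $\int_0^{T_n}\omega_X\,dt=o(T_n)$.

If an excursion is unfinished and $X(T_n)>2$, then $\int_2^{X(T_n)}E_W(U(T_n,y))\,dy=o(T_n)$. But $U(T_n,\cdot)$ is within $o(T_n)$ of $U_+\ne W(1)$ in $L^1(0,R_n)$. Hence $X(T_n)=o(T_n)$, and $X$ is a good front.

Lemma 3.8 with $Y=\infty$ now gives

$$0=G_V(U_+,1)\le\max_{0\le y\le1}G_V(S(y),y)\le0 .$$

Therefore $S(\theta)=V(\theta)$ for some $\theta\in[0,1]$, and the pair belongs to the germ. ∎

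Propositions 3.5 and 3.10 apply at almost every $t_0$. This completes the proof of Theorem 3.1.

## 4 Drag laws which do not satisfy (H2)

Hypothesis (H2) was needed only in Cases 2 and 3 above. The same proof therefore gives the following statement.

**Proposition 4.1.** *Under (H1) alone, the conclusions of Theorem 3.1 hold with one possible exception. The traces are not shown to belong to the germ at the times when the incoming flow is supersonic with $y^*>1$. There is no exception if*

$$\int_1^\infty\frac{s^2-1}{s\,|d(\pm s)|}\,ds\le1\quad\text{for both signs.}$$

We do not know whether the exception can occur, for instance for $d(u)=|u|^{p-1}u$ with $1<p<2$. Drag forces which are nonlinear in the density at fixed slip velocity are not covered, because the sign in (3.7) relies on this linearity. We do not address uniqueness.

## Appendix A. Proof of Proposition 3.4

We follow the blow-up strategy of [Va, Ta]. Entropies cut along a Riemann invariant come from [PT] and are central in [AMT, Ta]. Near vacuum we cannot rely on their positivity, so we replace the use of characteristics by two lemmas on Lipschitz maps. Analytic continuation in the parameter of the entropies is an idea of [HW].

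Let $H=\{(t,y):y\ge0\}$ and $B_s=(-1,1)\times(0,s)$.

**Lemma A.1.** *Let $F$ and $\tilde F$ be Lipschitz on $H$, with $|\nabla F||\nabla\tilde F|=0$ almost everywhere. If $F(t,0)=pt$ and $\tilde F(t,0)=\tilde pt$, then $p\tilde p=0$.*

*Proof.* Otherwise we may assume $p=\tilde p=1$. The form $e^{iN(F-\tilde F)}dF$ is closed, and it equals $dt$ on the boundary. For $\zeta\in C_c^\infty(\mathbb R^2)$, Stokes' formula gives

$$\Big|\int\zeta(t,0)\,dt\Big|=\Big|\iint_He^{iN(F-\tilde F)}\,d\zeta\wedge dF\Big| .$$

Almost everywhere on $\{\nabla F\ne0\}$ we have $\nabla(F-\tilde F)\ne0$. By the coarea formula, the image under $F-\tilde F$ of the measure $d\zeta\wedge dF$ is absolutely continuous. The right side therefore tends to zero as $N\to\infty$, by the Riemann–Lebesgue lemma. This is a contradiction if $\int\zeta(t,0)\,dt\neq0$. ∎

**Lemma A.2.** *Let $F:H\to\mathbb R^2$ be Lipschitz and vanish on $y=0$. Assume that $\det\nabla F$ does not change sign. Then, for $s\le1$,*

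$$\frac1s\iint_{B_s}|\det\nabla F|\le C\,\Theta_s,\qquad\Theta_s:=\iint_{(-2,2)\times(0,2)}\frac{s|\nabla F|}{s+|F|},$$

*where $C$ depends only on the Lipschitz constant. Moreover $\Theta_s\downarrow0$ as $s\downarrow0$.*

*Proof.* The form $\vartheta=(F_1\,dF_2-F_2\,dF_1)/(s^2+|F|^2)$ vanishes on the boundary, and

$$d\vartheta=\frac{2s^2}{(s^2+|F|^2)^2}\,dF_1\wedge dF_2,\qquad|\vartheta|\le\frac{C|\nabla F|}{s+|F|}.$$

Apply Stokes' formula with a nonnegative cutoff equal to $1$ on $B_1$, and use $|F|\le Cs$ on $B_s$. This gives the inequality. The limit follows from dominated convergence, since $\nabla F=0$ almost everywhere on $\{F=0\}$. ∎

Given numbers $\bar\psi_a$, let $\mathcal C$ be the set of measurable maps $U:H\to K$ such that

$$\iint_H\big(\eta_a(U)\partial_t\varphi+\psi_a(U)\partial_y\varphi\big)=-\bar\psi_a\int\varphi(t,0)\,dt\tag{A.1}$$

for all rational $a>0$ and all $\varphi\in C_c^\infty(\mathbb R^2)$.

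Formula (3.3) defines a holomorphic map, with values in $C(K)^2$, on the connected set $\mathcal O=\{\operatorname{Re}a>-1,\ \operatorname{Re}(1/a)>-1\}$. Indeed $w\le M$, $z\ge-M$ and $w-z=2\log\rho$. So (A.1) extends to all $a\in\mathcal O$, with constants determined by the given ones.

The set $\mathcal C$ is invariant under time translations and dilations. By the theorem of Huang and Wang, it is compact in $L^1_{loc}(H)$. To any pair $(\eta,\psi)$ satisfying (A.1) we associate the Lipschitz potential $F$ given by

$$\partial_yF=\eta(U),\qquad\partial_tF=-\psi(U),\qquad F(t,0)=-\bar\psi t .$$

**Lemma A.3.** *For each $k\in\mathbb R$ there are pairs $(\eta_i^\pm,\psi_i^\pm)$, $i=1,2$, continuous on $K$, with the following properties.*

- *They satisfy (A.1) for all $U\in\mathcal C$, with constants $\bar\psi_i^\pm$ independent of $U$.*
- *They vanish outside $K^\pm=K\cap\{\rho>0,\ \pm(w-k)>0\}$.*
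- *$\psi_2^\pm\eta_1^\pm-\psi_1^\pm\eta_2^\pm>0$ on $K^\pm$.*

*Proof.* Put $A=(w-k)/4$ and $B=z/4$, so that $e^{-ak/4}e_a=\sqrt\rho\,e^{aA-B/a}$. For $j\ge1$, the residue of $a^{-j-1}e^{aA-B/a}$ at $0$ is

$$Q_j=A^j\phi_j(AB),\qquad\phi_j(x)=\sum_{p\ge0}\frac{(-x)^p}{p!\,(p+j)!}.$$

Integrate $(\eta_a,\psi_a)$ against $\frac1{2\pi\mathrm i}a^{-i-2}e^{-ak/4}\,da$. On the unit circle we obtain

$$\eta_i=\sqrt\rho\,(Q_i+Q_{i+1}),\qquad\psi_i=u\eta_i+\sqrt\rho\,(Q_i-Q_{i+1}).$$

On the line $\operatorname{Re}a=1$ we obtain $(\eta_i,\psi_i)\mathbf 1_{w>k}$, by closing the contour to the left if $A\ge0$ and to the right if $A<0$. We call this pair $(\eta_i^+,\psi_i^+)$, and we let $(\eta_i^-,\psi_i^-)$ be the difference of the two integrals.

The integral on the line converges in $C(K)$. The circle lies in $\mathcal O$ except at $a=-1$. Writing $a=-e^{\mathrm i\theta}$, we have

$$e_a=\exp\big(\tfrac12(1-\cos\theta)\log\rho-\tfrac{\mathrm i}2u\sin\theta\big),\qquad a+1=O(\theta).$$

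Since $|u|\le M-\log\rho$, the integral $\int(|\eta_a|+|\psi_a|)\,d\theta$ is bounded on $K$. Fubini's theorem then gives (A.1).

We check the continuity at vacuum. It follows from dominated convergence, except for the term $u(a+1)e_a$ near $\theta=0$. There we integrate by parts, using

$$u\,e^{-\mathrm iu\sin\theta/2}=\frac{2\mathrm i}{\cos\theta}\,\partial_\theta e^{-\mathrm iu\sin\theta/2}.$$

This term is then at most $C\int(1+\theta^2|\log\rho|)\,e^{-\theta^2|\log\rho|/C}\,d\theta$, which tends to zero with $\rho$.

Finally, since $\phi_j'=-\phi_{j+1}$,

$$\psi_2\eta_1-\psi_1\eta_2=2\rho\,(Q_2^2-Q_1Q_3)=2\rho A^4\,(\phi_1'^2-\phi_1\phi_1'')(AB).$$

The function $\phi_1(x)=J_1(2\sqrt x)/\sqrt x$, where $J_1$ is the Bessel function, equals $\prod_p(1-x/x_p)$ with simple real zeros $x_p$. Hence $\phi_1'^2-\phi_1\phi_1''$ equals $\phi_1^2\sum_p(x-x_p)^{-2}$ away from the zeros, and $\phi_1'^2$ at them. It is positive on $\mathbb R$. ∎

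**Lemma A.4.** *If $\mathcal C$ is not empty, there is a unique $U^\tau\in K$ with $\psi_a(U^\tau)=\bar\psi_a$ for all rational $a>0$, and*

$$\lim_{s\to0}\ \sup_{U\in\mathcal C}\ \frac1s\iint_{B_s}|U-U^\tau|=0 .$$

*Proof.* A state is determined by its fluxes $\psi_a$. They all vanish only at vacuum. Otherwise their growth rates as $a\to\infty$ and $a\to0$ give $w$ and $z$.

Take $U_n\in\mathcal C$ and $s_n\to0$. Let $\nu$ be a limit of the normalized distributions of the values of $U_n$ on $B_{s_n}$. The potentials satisfy $F(t,y)=-\bar\psi_at+O(y)$, so $\langle\nu,\psi_a\rangle=\bar\psi_a$. It suffices to prove that $\nu$ is a Dirac mass.

Fix $k$. By Lemma A.1, $\bar\psi_i^+\bar\psi_{i'}^-=0$ for all $i,i'$. So $\bar\psi_1^\pm=\bar\psi_2^\pm=0$ for one of the two signs. Lemma A.2 applies to the two corresponding potentials.

For fixed $s$, the quantity $\Theta_s$ is a continuous function of $U$ on the compact set $\mathcal C$. By Dini's theorem, it tends to zero uniformly on $\mathcal C$. Thus $\langle\nu,\psi_2^\pm\eta_1^\pm-\psi_1^\pm\eta_2^\pm\rangle=0$ for that sign, which means $\nu(K^\pm)=0$.

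Since $k$ is arbitrary, $w$ is $\nu$-almost everywhere constant on $\{\rho>0\}$. The symmetry $(t,u)\to(-t,-u)$ gives the same conclusion for $z$. Hence

$$\nu=\theta\,\delta_{U^*}+(1-\theta)\,\delta_0$$

for some non-vacuum state $U^*$ and some $\theta\in[0,1]$. In particular $\bar\psi_a=\theta\psi_a(U^*)$.

Inside $B_{s_n}$, choose a rectangle of size $2s_n\times s_n$ on which the mean distance from $U_n$ to $\{U^*,0\}$ tends to zero. Rescaling and extracting, we obtain an element of $\mathcal C$ which takes only these two values on $B_1$. The indicator function of the value $U^*$ is then transported at speed $u^*+\xi$ for every $\xi\in(-1,1)$, so it is constant on $B_1$. By (A.1), either $\bar\psi_a=\psi_a(U^*)$ for all $a$, or $\bar\psi_a=0$ for all $a$. Hence $\theta\in\{0,1\}$. ∎

*Proof of Proposition 3.4.* For each rational $a>0$, the field $(\eta_a(U),\psi_a(U))$ is bounded and its divergence is a finite measure. It therefore has a bounded weak normal trace $\bar\psi_a(t)$ on $y=0$.

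For almost every $t_0$, the following two standard facts hold for all rational $a$ (see [Va]). First, $t_0$ is a Lebesgue point of $\bar\psi_a$. Second, the total variation of the divergence on the open half-disc of radius $r$ centered at $(t_0,0)$ is $o(r)$.

The entropy productions of $U(t_0+rt,ry)$ then tend to zero as measures on bounded sets. By Murat's lemma they are compact in $H^{-1}_{loc}$, first for rational $a$ and then, by continuity, for all $a>0$. So these rescalings are relatively compact in $L^1_{loc}$, and their limits belong to the set $\mathcal C$ associated with the numbers $\bar\psi_a(t_0)$.

Let $U_+(t_0)$ be the state given by Lemma A.4. It depends measurably on $t_0$, because the fluxes define a continuous injection of the compact set $K$. Applying the lemma to the rescalings at scale $r/s$, we obtain

$$\lim_{s\to0}\ \limsup_{r\to0}\ \frac s{r^2}\int_{t_0-r/s}^{t_0+r/s}\int_0^r|U(t,y)-U_+(t_0)|\,dy\,dt=0 .$$

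The quantity under the limits is bounded. Integrate it in $t_0$ over a compact interval, and use Fatou's lemma and the continuity of translations of $U_+$ in $L^1$. This gives

$$\lim_{r\to0}\frac1r\int_I\int_0^r|U(t,y)-U_+(t)|\,dy\,dt=0$$

for every compact $I\subset(0,T)$. ∎
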